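\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{Setting}[equation]{Setting}
\newtheorem{Notation}[equation]{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{H_{S^1}}

\begin{document}

\title[Equivariant cohomological rigidity in dimension six]{On the equivariant cohomological rigidity of Hamiltonian circle actions with finite stabilizers in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessler and Wardenski showed that, under restrictions on its fixed surfaces, a semi-free Hamiltonian $S^1$-manifold of dimension six is determined up to equivariant homeomorphism by its equivariant cohomology and its fixed point data. We prove such a theorem for actions with arbitrary finite stabilizers and non-extremal fixed surfaces, and we obtain a diffeomorphism unless a four-dimensional fixed component obstructs it. Without semi-freeness one more invariant is needed: the pairs of fixed points that are joined by isotropy spheres. We construct two rational threefolds that have the same equivariant cohomology and Chern classes but differ in this invariant, and so are not equivariantly homeomorphic. Our standing hypothesis is that the space of free orbits is simply-connected. For a simply-connected manifold this holds as soon as some weight at an extremum is $\pm1$, and it can always be achieved by blowing up the minimum.
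\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \textbf{Hamiltonian $S^1$-manifold} will mean a compact, connected symplectic manifold $(M,\omega)$ with an effective circle action generated by a function $\mu\colon M\to\R$, the \textbf{momentum map}. We write $F$ for the fixed point set. An invariant compatible almost complex structure makes the normal bundle $\nu$ of $F$ an equivariant complex vector bundle, and defines the weights and the equivariant Chern classes. The equivariant cohomology $\HS^*(M)$ is a graded algebra over $\HS^*(\mathrm{pt})=\Z[t]$. Coefficients are integral unless we say otherwise.

One would like to know how much of the action can be recovered from $F$ and from this algebra. In dimension four the answer is complete. Karshon \cite{Ka} classified the actions by data on their fixed points and isotropy spheres. Holm, Kessler and Tolman \cite{HKT} proved that every isomorphism of equivariant cohomology algebras comes from an equivariant diffeomorphism, in analogy with Masuda's theorem on toric manifolds \cite{Ma}.

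In dimension six, the general results concern \textbf{semi-free} actions, those that are free outside $F$; see Li \cite{Li1}, Gonzalez \cite{Go}, and the correction of the latter in \cite{KW1}. The closest to ours is the theorem of Kessler and Wardenski \cite[Theorem 1.5]{KW2}, which has a symplectic and a topological version. The topological version treats two semi-free manifolds with the same critical levels and homeomorphic neighborhoods of the minima. It assumes that all fixed components are simply-connected, and that the complement of each non-extremal fixed sphere in its reduced space has cyclic fundamental group. It concludes that an isomorphism of equivariant cohomologies that is consistent with level-preserving, orientation-preserving homeomorphisms of the fixed point sets comes from an equivariant homeomorphism.

We extend the topological version to actions that are not semi-free. Let $M^\circ\subset M$ be the union of the free orbits.

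\begin{Setting}\label{set}
$M$ is a Hamiltonian $S^1$-manifold of dimension six, and $M^\circ/S^1$ is simply-connected.
\end{Setting}

Such an $M$ is simply-connected. Conversely, a simply-connected $M$ is in this setting if some weight at one of its two extrema is $\pm1$, or if one extremum is a point with pairwise coprime weights (Lemma \ref{lem:pi}). Thus the setting includes all simply-connected $M$ for which the action is semi-free, or has a four-dimensional fixed component, or has only $p$-groups as finite stabilizers. The action away from that one extremum may be arbitrary.

For $k\geq2$, a component of $M^{\Z_k}$ that is not pointwise fixed has dimension two or four. We call it an \textbf{isotropy sphere} or an \textbf{isotropy divisor}, accordingly.

\begin{definition}
Let $M^1$ and $M^2$ be Hamiltonian $S^1$-manifolds. An \textbf{isomorphism of fixed point data} is a homeomorphism $h\colon F_1\to F_2$ that preserves the symplectic orientations and satisfies $h^*\nu_2\cong\nu_1$ as equivariant complex vector bundles.
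\begin{itemize}
\item It is \textbf{compatible} with $\eta\colon\HS^*(M^2)\to\HS^*(M^1)$ if $\eta(x)|_{F_1}=h^*(x|_{F_2})$ for all $x$.
\item It \textbf{preserves isotropy} if, for every $k$, two fixed points lie in the same component of $(M^1)^{\Z_k}$ exactly when their images lie in the same component of $(M^2)^{\Z_k}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $M^1$ and $M^2$ be as in Setting \ref{set}, and let $\eta\colon\HS^*(M^2)\to\HS^*(M^1)$ be an isomorphism of graded $\Z[t]$-algebras. Assume the following.
\begin{enumerate}
\item[(i)] $\eta$ is compatible with an isomorphism $h$ of fixed point data. This is automatic if $\eta$ preserves the total equivariant Chern class.
\item[(ii)] $h$ preserves isotropy. This is automatic if no two isotropy divisors of $M^1$ share more than one isotropy sphere, for instance if every finite stabilizer has prime power order.
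\end{enumerate}
Then there is an orientation-preserving equivariant homeomorphism $f\colon M^1\to M^2$ with $f^*=\eta$ in even degrees. If no isotropy divisor contains a fixed surface of positive genus, then $f^*=\eta$ in all degrees. If $h$ is a diffeomorphism on the four-dimensional components of $F_1$, in particular if there are none, then $f$ can be chosen to be a diffeomorphism.
\end{theorem}

For semi-free actions, Setting \ref{set} says only that $M$ is simply-connected, (ii) is vacuous, and (i) follows from the hypothesis of \cite{KW2} by Lemma \ref{lem:read}. So Theorem \ref{thm:main} contains the topological version of \cite[Theorem 1.5]{KW2}. Besides semi-freeness, it removes the conditions on the genus and on the complements of the non-extremal fixed surfaces, on the critical levels, and on the minima.

Neither (ii) nor the hypothesis on $M^\circ/S^1$ can be omitted. In particular, the rigidity of \cite{HKT} fails for simply-connected manifolds of dimension six, even up to homeomorphism.

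\begin{theorem}\label{thm:examples}
There are Hamiltonian $S^1$-manifolds $M^1$ and $M^2$ of dimension six that are not equivariantly homeomorphic, although there is an isomorphism $\eta$ that satisfies (i) and preserves the equivariant Chern classes. They can be chosen to be either
\begin{enumerate}
\item[(a)] smooth projective rational threefolds as in Setting \ref{set}, or
\item[(b)] semi-free, so that (ii) holds, but not simply-connected.
\end{enumerate}
\end{theorem}

For torus actions, Goertsches and Zoller \cite{GZ} observed earlier that integral equivariant cohomology need not record the strata with disconnected stabilizers.

A simply-connected manifold can fail to be in Setting \ref{set}; an example is $(S^2)^3$ rotated with speeds $6,10,15$. We do not know whether Theorem \ref{thm:main} holds for all such manifolds, but it does hold stably.

\begin{corollary}\label{cor:blowup}
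Let $M^1$ and $M^2$ be any simply-connected Hamiltonian $S^1$-manifolds of dimension six that satisfy (i) and (ii). After the minimum of each is blown up the same finite number of times, they become equivariantly homeomorphic. They become equivariantly diffeomorphic if $h$ is a diffeomorphism on the four-dimensional fixed components.
\end{corollary}

We prove nothing new about the symplectic version of \cite[Theorem 1.5]{KW2}. Our main step is the following theorem, which uses only rational cohomology in degree two.

\begin{theorem}\label{thm:key}
Let $M^1$ and $M^2$ be as in Setting \ref{set}, and let $h$ be an isomorphism of fixed point data that preserves isotropy. Assume that $h^*$ takes the image of $\HS^2(M^2;\Q)$ in $\HS^2(F_2;\Q)$ onto the image of $\HS^2(M^1;\Q)$ in $\HS^2(F_1;\Q)$.

Then there is an orientation-preserving equivariant homeomorphism $f\colon M^1\to M^2$ that takes each fixed component $C$ onto $h(C)$. The maps $f|_C$ and $h|_C$ agree on cohomology, except possibly on $H^1(C)$ when $C$ is the maximum of an isotropy divisor. If $h$ is a diffeomorphism on the four-dimensional fixed components, then $f$ can be chosen to be a diffeomorphism.
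\end{theorem}

\begin{lemma}\label{lem:read}
Let $M^1$ and $M^2$ be simply-connected Hamiltonian $S^1$-manifolds of dimension six, and let $\eta$ be an isomorphism of their equivariant cohomology algebras.
\begin{enumerate}
\item If $\eta$ preserves the total equivariant Chern class, then it is compatible with an isomorphism of fixed point data.
\item The same holds if the actions are semi-free and $\eta$ belongs to a $\mu$-isomorphism in the sense of \cite[Definition 1.4]{KW2}.
\item If $\eta$ is compatible with $h$ and no two isotropy divisors of $M^1$ share more than one isotropy sphere, then $h$ preserves isotropy.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:key} and Lemma \ref{lem:read}]
The lemma gives the two automatic cases. Since $h$ is compatible with $\eta$, Theorem \ref{thm:key} applies. In the stated degrees, $f^*x$ and $\eta(x)$ have the same restriction to $F_1$. Hence they are equal, by (K1) below.
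\end{proof}

In \cite{KW2} the homeomorphism is built one critical level at a time, by isotoping spheres in four-dimensional reduced spaces. We proceed one orbit type at a time, as in Fintushel's work on four-manifolds \cite{Fi}. We first construct $f$ near the non-free orbits, which is mostly a problem about three-manifolds. What remains is a simply-connected five-manifold with boundary. There we use Kreck's modified surgery \cite{Kr1} and the $h$-cobordism theorem, which is why we obtain diffeomorphisms.

Section \ref{sec:pre} collects background, and Section \ref{sec:read} proves Lemma \ref{lem:read}. Sections \ref{sec:nonfree} and \ref{sec:free} carry out the two stages of the proof of Theorem \ref{thm:key}, and the second ends with Corollary \ref{cor:blowup}. The examples are in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:pre}

From now on we write $M$ and $M'$ for $M^1$ and $M^2$, and a prime marks the object in $M'$ that corresponds to an object in $M$.

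\subsection*{Morse theory}
The \textbf{index} of a fixed component $C$ is the number of its negative weights. Let $e^\pm(C)$ be the equivariant Euler classes of the positive and negative parts of $\nu|_C$. Suppose that $H^*(F)$ is torsion-free. Then these classes are not zero divisors, so the Thom--Gysin sequences of $\mu$ split. This has the following standard consequences \cite{Ki,TW}, which do not require the action to be effective.
\begin{enumerate}
\item[(K1)] The restriction $\HS^*(M)\to\HS^*(F)$ is injective. The $\Z[t]$-module $\HS^*(M)$ is free, and $H^*(M)=\HS^*(M)/(t)$.
\item[(K2)] The restrictions to $C$ of the classes that vanish on all fixed components below $C$ are exactly the multiples of $e^-(C)$. The same holds with ``above'' and $e^+(C)$.
\end{enumerate}
In particular, a class of degree two that vanishes on all components of index at most one is zero.

Both extrema have the same fundamental group as $M$ \cite{Li2}. So if $M$ is simply-connected of dimension six, its fixed components are points, surfaces (spheres, if extremal), and simply-connected extremal four-manifolds. Thus (K1) and (K2) apply.

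\subsection*{Isotropy submanifolds}
Let $\dim M=6$, and put $\Sigma=M\smallsetminus M^\circ$. This is the union of $F$, the isotropy spheres and the isotropy divisors.

The three weights at a fixed point have greatest common divisor one. In linear coordinates, the isotropy divisors through the point are the complex coordinate planes whose two weights have greatest common divisor $k>1$, and then $\Z_k$ is the generic stabilizer. It follows that:
\begin{itemize}
\item the poles of an isotropy sphere are isolated fixed points;
\item two isotropy divisors meet in a disjoint union of fixed surfaces and isotropy spheres, and if they meet, their generic stabilizers have coprime orders;
\item a four-dimensional fixed component has weight $\pm1$ and is a component of $\Sigma$.
\end{itemize}

A union $A$ of such submanifolds has arbitrarily small \textbf{regular neighborhoods}. These are compact invariant smooth neighborhoods $U$ that deformation retract equivariantly onto $A$, with $U\smallsetminus A\cong\partial U\times[0,1)$.

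An isotropy divisor $N$ with generic stabilizer $\Z_k$ is a Hamiltonian $S^1/\Z_k$-manifold of dimension four. Its non-free set $K_N$ is the union of the fixed components and isotropy spheres that it contains. Let $Q_N$ be the orbit space of the complement in $N$ of the interior of a regular neighborhood of $K_N$. This is a compact oriented three-manifold.

\begin{lemma}\label{lem:Q}
An isotropy divisor $N$ is of one of the following kinds.
\begin{enumerate}
\item[(a)] \textup{\textbf{Polygonal.}} $K_N$ is a single cycle of isotropy spheres. Then $Q_N$ is a solid torus, and $H_1(Q_N)$ is generated by a meridian of the circle $K_N/S^1$.
\item[(b)] \textup{\textbf{Non-polygonal of genus zero.}} Each component of $K_N$ is a point, a fixed sphere or a chain of isotropy spheres. Then $Q_N$ is $S^3$ minus one open ball for each component.
\item[(c)] \textup{\textbf{Of positive genus.}} The minimum $C_-$ and the maximum $C_+$ of $N$ are surfaces of the same positive genus, and the other components of $K_N$ are points or chains. Then $Q_N$ is $C_-\times[0,1]$ minus one open ball for each of these other components.
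\end{enumerate}
In (a) and (b), $N$ is simply-connected. In (c), $\pi_1(N)\cong\pi_1(C_-)$.
\end{lemma}

\begin{proof}
By \cite[Section 2]{Ka}, a fixed surface in $N$ is extremal and meets no isotropy sphere. A non-extremal fixed point of $N$ lies on at most one sphere going up and at most one going down. So a cycle of spheres passes through both extrema, and then all fixed points of $N$ are isolated. In this case the action extends to a toric one \cite[Section 5]{Ka}. Then $K_N$ is the preimage of the boundary of the momentum polygon, and (a) follows.

Suppose that there is no cycle. At a fixed point with weights $(m,-n)$ for the effective action on $N$, the map $(z,w)\mapsto(z^nw^m,\mu)$ identifies the local orbit space with an open set in $\C\times\R$. For a metric that is Euclidean near these points, the gradient lines become vertical.

Hence the gradient flow identifies $N/S^1$ minus its extrema with the product of a closed surface and an open interval, in which the isotropy spheres become vertical segments. An extremum is either a copy of that surface or a point, and in the latter case the surface is a sphere. So the interior of $Q_N$ is homeomorphic to the interior of the manifold named in (b) or (c). Compact three-manifolds with homeomorphic interiors are homeomorphic \cite{Ed}, hence diffeomorphic. The last statement is \cite{Li2}.
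\end{proof}

\subsection*{The space of free orbits}

\begin{lemma}\label{lem:pi}
Let $\dim M=6$.
\begin{enumerate}
\item If $M$ is as in Setting \ref{set}, then $M$ is simply-connected, and the classes $[N]\in\HS^2(M)$ of the isotropy divisors are linearly independent.
\item Suppose that $M$ is simply-connected. If some weight at an extremum is $\pm1$, or an extremum is a point with pairwise coprime weights, then $M$ is as in Setting \ref{set}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\pi_1(M^\circ)\to\pi_1(M)$ is onto, because $\Sigma$ has codimension at least two. It kills the class of an orbit, because $F\neq\emptyset$. So it factors through $\pi_1(M^\circ/S^1)=1$.

The Thom classes of the divisors are independent in $\HS^2(M,M^\circ)$, as one sees on their normal discs. This group injects into $\HS^2(M)$, since $\HS^1(M^\circ)=0$.

(2) Assume that the extremum is the minimum, and let $V$ be its normal representation. The points that flow down to other fixed components form submanifolds of codimension at least two. So any loop in $M^\circ$ can be moved, within $M^\circ$, into a tubular neighborhood of the minimum. As the minimum is simply-connected, $\pi_1(M^\circ/S^1)$ is a quotient of $\pi_1(V^\circ/S^1)$.

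If the coordinate $z_1$ has weight one, then $\{z_1\neq0\}/S^1$ is contractible and its complement in $V^\circ/S^1$ has codimension two. If $V=\C^3$ has pairwise coprime weights, then $V\smallsetminus V^\circ$ has codimension at least four. In both cases $V^\circ/S^1$ is simply-connected.
\end{proof}

\section{The fixed point data of a cohomology isomorphism}\label{sec:read}

\begin{proof}[Proof of Lemma \ref{lem:read}]
(1) By the localization theorem,
\[
\HS^*(M;\Q)[t^{-1}]\cong\prod_C H^*(C;\Q)[t^{\pm1}].
\]
Considering idempotents, $\eta$ gives a bijection $C\mapsto C'$ of the fixed components and graded isomorphisms $\eta_C$ between the corresponding factors. Modulo nilpotent elements, the equivariant Chern class restricts on $C$ to $\prod(1+w_it)$. So $C$ and $C'$ have the same weights $w_i$, zeros included. This settles the isolated fixed points.

Next, $\eta$ preserves integration over the manifolds. Up to a global sign this follows from (K1). The sign is positive because $\int_Mc_1c_2$ is $24$ times the Todd genus of $M$, which equals the Todd genus of the minimum and hence is positive. We shall use the formula $\int_Mx=\sum_C\int_Cx/e(\nu|_C)$.

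Let $C$ be a surface with normal weights $a,b$, and let $u\in H^2(C)$ be its orientation class. The map $\eta_C$ preserves $H^1$ and $H^2$, since these are the nilpotent elements of degrees one and two. As $\int_Cu/e(\nu|_C)=1/(abt^2)$, we have $\eta_C(u')=u$.

If $C$ has positive genus, then $a$ and $b$ are coprime and of opposite signs. By (K2), the image of $\HS^3(M)$ in $tH^1(C)$ contains both $atH^1(C)$ and $btH^1(C)$, so it is all of $tH^1(C)$. Thus $\eta_C$ preserves the integral lattice $H^1$ with its intersection form.

In either case $\eta_C$ is induced by an orientation-preserving diffeomorphism $C\to C'$. This preserves $c(TC)$, and hence the equivariant Chern class of the normal bundle. That class determines the ranks and degrees of the weight subbundles, and so determines $\nu|_C$.

Let $C$ be four-dimensional, with weight $\epsilon=\pm1$. By (K2), $\HS^*(M)\to H^*(C)[t]$ is onto, so $\eta_C$ is defined over $\Z$. It preserves the nilpotent elements $H^2$ of degree two, their products, and integration. So it comes from an isometry of intersection forms, which is induced by an orientation-preserving homeomorphism \cite{Fr}. With $n=c_1(\nu|_C)$, the first two equivariant Chern classes of $M$ restrict to
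\[
\epsilon t+c_1(C)+n\qquad\text{and}\qquad c_2(C)+c_1(C)(\epsilon t+n).
\]
So $\eta_C$ preserves $c_1(C)$, and then also $n$.

(2) A $\mu$-isomorphism includes an orientation-preserving homeomorphism $h\colon F\to F'$ that preserves the levels and satisfies $\eta(x)|_F=h^*(x|_{F'})$. Property (K2) holds equally for the pseudo momentum maps of \cite{KW2}. So $h^*e^\pm(C')$ and $e^\pm(C)$ generate the same ideal. They are therefore equal, their leading terms being powers of $\pm t$. For a semi-free action in dimension six, these classes determine the positive and negative normal bundles.

(3) Let $P$ be a component of $M^{\Z_k}$, let $x\in P$ be a fixed point, and let $P'$ be the component of $(M')^{\Z_k}$ through $h(x)$. The weights show that $P$ and $P'$ have the same dimension. We must show that $h(P\cap F)=P'\cap F'$, and we may assume that $P$ is an isotropy sphere or divisor.

First let $k$ be a power of a prime $p$. We claim that a fixed point $y$ lies in $P$ if and only if $\alpha|_x\equiv\alpha|_y\pmod k$ for every $\alpha\in\HS^*(M)$ of positive degree. The condition is necessary, as we see by restricting $\alpha$ to $P\times B\Z_k$.

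Conversely, if $y\notin P$, then the class $[P]$ vanishes at $y$. At $x$ its coefficient is the product of the weights normal to $P$. There are at most two of these, none is divisible by $k$, and one is prime to $p$. So the product is not divisible by $k$. This proves the claim, and the criterion is preserved by $\eta$.

For general $k$ and each prime power $q$ dividing $k$, let $P_q\supset P$ be the component of $M^{\Z_q}$. If some $P_q$ equals $P$, we are done. Otherwise $P$ is a sphere and all $P_q$ are divisors. They do not all coincide, or $\Z_k$ would fix a divisor containing $P$.

So $P$ lies in two of them, $N_1$ and $N_2$, and $P'\subset N_1'\cap N_2'$. By hypothesis, the poles of $P$ are the only isolated fixed points in $N_1\cap N_2$. By the prime power case, their images are the only isolated fixed points in $N_1'\cap N_2'$. Hence these images are the poles of $P'$.
\end{proof}

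\section{Extending an isomorphism over the non-free orbits}\label{sec:nonfree}

In this section and the next, $M$, $M'$ and $h$ are as in Theorem \ref{thm:key}. Then $h$ induces bijections $P\mapsto P'$ of the isotropy spheres and of the isotropy divisors. These preserve generic stabilizers and inclusions, and $h(P\cap F)=P'\cap F'$. After an isotopy, $h$ is a diffeomorphism on the fixed surfaces.

\subsection*{A filtration of the non-free set}
Call a non-empty set of polygonal divisors \textbf{closed} if every isotropy sphere that lies in one of its members lies in two of them.

\begin{lemma}\label{lem:closed}
There is no closed set of polygonal divisors.
\end{lemma}

\begin{proof}
Suppose that $\mathcal P$ is closed, and let $x$ be a fixed point on a member. Two isotropy spheres of that member pass through $x$, and each lies in a second member. So all three coordinate planes at $x$ belong to $\mathcal P$. At the lowest such $x$ all weights are therefore positive, so this point is the minimum of $M$.

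Let $v$ be the number of fixed points of index one that lie on members. Each member has exactly one minimum. The minimum of $M$ is the minimum of three members, a point of index one is the minimum of one member, and a point of higher index is the minimum of none. Thus $|\mathcal P|=3+v$.

Hence some non-trivial integral combination of the classes $[N]$, $N\in\mathcal P$, vanishes at the $1+v$ points of index at most one that lie on members. It also vanishes on every fixed component that does not meet a member. By (K2) it is zero, contradicting Lemma \ref{lem:pi}(1).
\end{proof}

By the lemma, every non-empty set of polygonal divisors has a member with a sphere that lies in no other member. Removing such members one at a time and reversing the order, we number the polygonal divisors $N_1,\dots,N_r$ and choose isotropy spheres $S_i\subset N_i$ so that $S_i\not\subset N_l$ for $l<i$.

\begin{Notation}\label{not:filt}
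Let $A_0$ be the union of all fixed components except the maxima of the divisors of positive genus. Define $A_j=A_{j-1}\cup P_j$, where $P_1,P_2,\dots$ are, in this order:
\begin{enumerate}
\item[(I)] the isotropy spheres other than $S_1,\dots,S_r$;
\item[(II)] the polygonal divisors $N_1,\dots,N_r$;
\item[(III)] the remaining divisors, in increasing order of the levels of their minima.
\end{enumerate}
The last $A_j$ is $\Sigma$. Put $K_j=P_j\cap A_{j-1}$. In (I), $K_j$ consists of the two poles. In (II), it is the chain formed by the spheres of $N_i$ other than $S_i$. In (III), it is $K_N$ if $P_j=N$ has genus zero, and $K_N\smallsetminus C_+$ otherwise. For the last statement, note that a fixed surface of positive genus is non-extremal in $M$, so it is the maximum of at most one divisor and the minimum of at most one.
\end{Notation}

Every component of $K_j$ is simply-connected, except for the minimum of a divisor of positive genus. So by Lemma \ref{lem:Q},
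\begin{equation}\label{eq:H1}
H^1(P_j)\longrightarrow H^1(K_j)\quad\text{is an isomorphism, with any coefficients.}
\end{equation}
Note also that $\HS^1=H^1$ for any space in which every component contains a fixed point, by the Gysin sequence.

\begin{lemma}\label{lem:inj}
The restriction $\HS^2(\Sigma)\to\HS^2(F)$ is injective, over $\Z$ and over $\Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:H1} and the Mayer--Vietoris sequence, $\HS^2(A_j)$ injects into $\HS^2(A_{j-1})\oplus\HS^2(P_j)$. Apply (K1) to $P_j$ and use induction on $j$.
\end{proof}

\subsection*{Twists}
Suppose that an invariant open set contains a closed invariant product region $L\times[0,1]$, with $L\times(0,1)$ open and with $S^1$ acting on the first factor. Let a torus act on $L$, commuting with $S^1$. A loop $\gamma$ in the torus, equal to $1$ near its ends, defines the equivariant diffeomorphism $(p,s)\mapsto(\gamma(s)p,s)$, which we extend by the identity. We call it the \textbf{twist} by $\gamma$ along $L$. Two tori will be used.

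The normal bundle of an isotropy sphere $S$ is a sum of two equivariant line bundles, and the rotation of $S$ lifts to both. So a tubular neighborhood of $S$ carries an effective action of a three-torus $T_S\supset S^1$. We can twist by loops in $T_S$ along the part $L$ of this neighborhood that lies over the equator.

Let $E$ be the normal line bundle of a divisor $N$ with generic stabilizer $\Z_k$. The circle action and scalar multiplication generate a two-torus $T_N=(S^1\times U(1))/\Z_k$ acting on $E$. The unit circle bundle of $E$ gives a principal $T_N$-bundle over $Q_N$. Since $N$ and $N'$ have the same normal weights, $T_N=T_{N'}$. If $S\subset N$, then $N$ corresponds near $S$ to one of the two line bundles, and $T_N\subset T_S$.

\subsection*{The extension}
An \textbf{admissible germ} along $A_j$ is the germ of an orientation-preserving equivariant diffeomorphism $g$, from a neighborhood of $A_j$ to a neighborhood of $A'_j$, such that
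\begin{itemize}
\item $g=h$ on $A_0$, and $g$ takes each fixed component $C\subset A_j$ onto $C'$, preserving orientation;
\item $dg$ is complex linear at the isolated fixed points.
\end{itemize}
Near a four-dimensional fixed component we take $g$ to be a unitary map of normal bundles covering $h$. It is only a homeomorphism there if $h$ is not smooth. These components are isolated in $\Sigma$ and play no further role in this section.

\begin{proposition}\label{prop:extend}
There is an admissible germ along $A_0$, and every admissible germ along $A_{j-1}$ extends to one along $A_j$.
\end{proposition}

\begin{proof}
The first statement follows from $h^*\nu'\cong\nu$ and the equivariant tubular neighborhood theorem.

Let $g$ be admissible along $A_{j-1}$, and put $P=P_j$. By equivariance, $g$ takes $P$ to $P'$ near $K_j$. It suffices to extend $g|_P$ to an equivariant diffeomorphism $P\to P'$, and the normal derivative of $g$ to an equivariant real bundle isomorphism $\Phi$ covering it. Indeed, choose invariant metrics for which $g$ is an isometry near $A_{j-1}$. Then $\exp\circ\,\Phi\circ\exp^{-1}$ agrees with $g$ near $K_j$. The two maps combine to a local diffeomorphism that is injective on $A_j$, and hence is injective near $A_j$.

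\smallskip\noindent\textbf{Case I: $P$ is a sphere.}
Away from the poles, $P$ is the product of an orbit and an interval, so $g|_P$ extends. Near the poles the normal derivative is close to a complex linear map, and so can be deformed to one. The complex linear equivariant isomorphisms between the normal spaces form a bundle over the interval with connected, non-empty fibers. So the normal derivative extends too.

\smallskip
Now let $P=N$ be a divisor. At a fixed point, the normal derivative $E\to E'$ is an equivariant map between lines of the same non-zero weight, so it is complex linear. Every component of $K_j$ contains a fixed point, so near $K_j$ the germ $g$ preserves the orientations of $E$ and of $N$. By polar decomposition, it is enough to extend the unitary part of the normal derivative.

Choose the regular neighborhood of $K_N$ so that its part around $K_j$ lies in the domain of $g$, and use the image of that part in $N'$. Put $Q=Q_N$ and $Q'=Q_{N'}$. Then $g$ gives a diffeomorphism between boundary components of $Q$ and $Q'$, covered by an isomorphism of principal $T_N$-bundles. We must extend both over $Q$.

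\smallskip\noindent\textbf{Case II: $N$ is polygonal.}
Let $N=N_i$ and $S=S_i$. First extend $g$ over $S$ as in Case I, so that it is defined near all of $K_N$. We are still free to compose it with twists by loops in $T_S$, since the equator of $S$ does not meet $A_{j-1}$.

Both $Q$ and $Q'$ are solid tori. Let $m\subset\partial Q$ be a meridian of $K_N/S^1$, and let $\ell\subset\partial Q$ be an essential simple curve that bounds a disc in $Q$. By Lemma \ref{lem:Q}(a), $m$ and $\ell$ form a basis of $H_1(\partial Q)$. With suitable orientations, $g(m)=m'$ and $g(\ell)=\ell'+nm'$ for some $n\in\Z$.

The circle $T_S/T_N$ rotates $m$ simply transitively. So a twist by a loop of degree $d$ in $T_S/T_N$ changes $n$ by $\pm d$. We may thus assume that $n=0$, and then the boundary map extends to a diffeomorphism $Q\to Q'$.

The only obstruction to extending the bundle isomorphism lies in
\[
H^2(Q,\partial Q;\pi_1T_N)\cong\pi_1T_N.
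\]
A twist by a loop $\gamma$ in $T_N$ is the identity on $\partial Q$. It changes the bundle isomorphism by a gauge transformation of degree $\pm\gamma$ along $\ell$, and so changes the obstruction by $\pm\gamma$. Hence we can make the obstruction vanish.

\smallskip\noindent\textbf{Case III: $N$ is not polygonal.}
Let $\partial_0Q$ be the part of $\partial Q$ that surrounds $K_j$, and let $\partial_1Q$ be the rest. Thus $\partial_1Q$ is empty in genus zero and is a copy of $C_+$ otherwise.

Fill in the spherical boundary components of $Q$ and $Q'$ with balls. By Lemma \ref{lem:Q} we obtain two copies of $S^3$, or two product cobordisms. Choose an orientation-preserving diffeomorphism between them, which in the second case extends the given map on the boundary component around $C_-$. By the disc theorem and the connectedness of $\mathrm{Diff}^+(S^2)$, we can isotope it to agree with the given maps on the spheres. The bundle isomorphism extends because
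\[
H^2(Q,\partial_0Q)\cong H_1(Q,\partial_1Q)=0.
\]

In positive genus, it remains to extend over the normal disc bundle of $C_+$ in $N$. An equivariant diffeomorphism of the boundary circle bundles extends linearly to the disc bundles. Over these, $E$ and $E'$ are pulled back from $C_+$ and $C_+'$, where they have the same weight. So an equivariant isomorphism between them over the circle bundle is pulled back from $C_+$, and it extends. The resulting map preserves the orientations of $N$ and of the normal discs, and hence that of $C_+$.
\end{proof}

\section{Extending an isomorphism over the free orbits}\label{sec:free}

\subsection*{Five-manifolds with a common boundary}
The next proposition is an application of the method of \cite{Kr1}, and its last step is Wall's splitting argument \cite{Wa2}.

\begin{proposition}\label{prop:five}
Let $W_0$ and $W_1$ be compact, oriented, simply-connected smooth five-manifolds with the same non-empty boundary $Y$. Assume that the groups $H_2(W_i)$ are torsion-free, and that the maps $H_2(Y)\to H_2(W_i)$ are onto and have the same kernel. If $W_0$ and $W_1$ are spin, assume also that they induce the same spin structure on $Y$. Then the identity of $Y$ extends to a diffeomorphism $W_0\to W_1$.
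\end{proposition}

\begin{proof}
Identify both groups $H_2(W_i)$ with the same quotient $\Lambda$ of $H_2(Y)$. Let $B=K(\Lambda,2)$, a product of copies of $\C P^\infty$. The group $H_1(Y)\cong H_2(W_i,Y)\cong H^3(W_i)$ is torsion-free, because $H_2(W_i)$ is. So the canonical maps $W_i\to B$ have homotopic restrictions to $Y$, and they combine to a map
\[
u\colon Z=W_0\cup_Y(-W_1)\longrightarrow B.
\]

Both classes $w_2(W_i)$ restrict to $w_2(Y)$, so they come from the same $w\in H^2(B;\Z_2)$. We arrange that $w_2(Z)=u^*w$. If $w=0$, this is the hypothesis on spin structures. Otherwise, $w_2(Z)-u^*w$ is the Mayer--Vietoris coboundary of a class in $H^1(Y;\Z_2)$. Lift this class to $\gamma\in H^1(Y)$, choose $a\in\Lambda$ with $w(a)=1$, and add $\delta\gamma\otimes a$ to $u\in H^2(Z;\Lambda)$. This does not change the restrictions of $u$ to the $W_i$.

Let $\xi$ be a complex line bundle on $B$ with $w_2(\xi)=w$. A spin structure on $TZ\oplus u^*\xi$ defines an element of the twisted bordism group $\Omega_5^{\mathrm{Spin}}(B;\xi)$. We claim that this group is zero.

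Since $B$ has no odd homology and $\Omega_3^{\mathrm{Spin}}=\Omega_5^{\mathrm{Spin}}=0$, the only term of total degree five in the Atiyah--Hirzebruch spectral sequence is $E^2_{4,1}=H_4(B;\Z_2)$. The differentials $d_2$ into and out of it are dual to $D=\mathrm{Sq}^2+w\cup{}$, the first after reduction mod two \cite{Te}. So it suffices to show that $D$ is exact in degree four on $H^*(B;\Z_2)=\Z_2[x_1,\dots,x_n]$.

Choose the basis so that $w=0$ or $w=x_1$. The complex is then a tensor product of complexes $\Z_2[x]$, with differential $x^j\mapsto jx^{j+1}$ or $x^j\mapsto(j+1)x^{j+1}$. These have no homology in positive degrees, which proves the claim.

Thus $Z$ bounds a compact six-manifold $V$ over which $u$ and the twisted spin structure extend. After surgeries on interior circles and two-spheres \cite{Kr1}, $V$ is simply-connected and $H_2(V)\cong\Lambda$. Regard $V$ as a cobordism from $W_0$ to $W_1$ relative to $Y$. The maps $H_2(W_i)\to H_2(V)$ are isomorphisms, so $H_j(V,W_i)=0$ for $j\leq2$. By duality the same holds for $j\geq4$, and the intersection pairing between $H_3(V,W_0)$ and $H_3(V,W_1)$ is a perfect pairing of free groups.

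Next, $H^2(W_i)\to H^2(Y)$ is injective, so $H^2(W_i,Y)\to H^2(W_i)$ is zero. By duality, $H_3(Y)\to H_3(W_i)$ is onto. Hence both groups $H_3(V,W_i)$ are the quotient of $H_3(V)$ by the image of $H_3(Y)$. This quotient carries a unimodular skew-symmetric form, and so has a symplectic basis.

By the Hurewicz theorem and the Whitney trick, we can represent this basis by embedded three-spheres in the interior of $V$ whose geometric and algebraic intersection numbers agree. Their normal bundles are trivial, since $\pi_2(SO(3))=0$. So $V$ is the connected sum of a manifold $V_0$ with copies of $S^3\times S^3$ that carry the basis. Now $V_0$ is a simply-connected six-dimensional $h$-cobordism relative to $Y$, and it is a product by Smale's theorem \cite{Sm}.
\end{proof}

\subsection*{The homology of the orbit space}
Let $U$ be a regular neighborhood of $\Sigma$, and put
\[
W=(M\smallsetminus\operatorname{int}U)/S^1,\qquad Y=\partial W=\partial U/S^1.
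\]
Then $W\simeq M^\circ/S^1$ is a compact simply-connected five-manifold.

\begin{lemma}\label{lem:W}
\leavevmode
\begin{enumerate}
\item $H^1(\Sigma)\cong\HS^1(U)\to H^1(Y)$ is an isomorphism, over $\Z$ and over $\Z_2$.
\item $H_2(Y)\to H_2(W)$ is onto, and $H_2(W)$ is torsion-free.
\item The kernel of this map is Poincar\'e dual to the group of those classes in $H^2(Y)$ that are rationally restrictions of classes in $\HS^2(M;\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take coefficients in $\Z$, $\Q$ or $\Z_p$. The module $\HS^*(M,U)=H^*(W,Y)$ is killed by a power of $t$, whereas $\HS^*(M)$ has no $t$-torsion, by (K1). So we have exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow\HS^j(M)\longrightarrow\HS^j(U)\xrightarrow{\ \delta\ }H^{j+1}(W,Y)\longrightarrow0,
\end{equation}
in which $\delta$ factors through $H^j(Y)$.

(1) For $j=1$ the map $\delta$ is an isomorphism. The map $H^1(Y)\to H^2(W,Y)$ is injective, since $H^1(W)=0$. So both factors of $\delta$ are isomorphisms.

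(2) For $j=2$ we see that $H^2(Y)\to H^3(W,Y)$ is onto. This is the Poincar\'e dual of $H_2(Y)\to H_2(W)$.

Suppose that $y\in\HS^2(U)$ and $py=x|_U$ for a prime $p$ and some $x\in\HS^2(M)$. By \eqref{eq:ses} mod $p$, we have $x=px_1$ for some $x_1$. By Lemma \ref{lem:inj}, $\HS^2(U)$ is torsion-free, so $y=x_1|_U$. Hence the cokernel $H^3(W,Y)\cong H_2(W)$ is torsion-free.

(3) The kernel of $H^2(Y)\to H^3(W,Y)$ is the image of $H^2(W)$, and by (2) it can be detected rationally. So it suffices to show that $\HS^2(M;\Q)\to H^2(W;\Q)$ is onto. We use rational coefficients from now on.

By duality and \eqref{eq:ses}, we must prove the following: if $y\in\HS^2(U)$ satisfies $x\cup\delta y=0$ for all $x\in\HS^2(M)$, then $\delta y=0$. As $x\cup\delta y=\delta(xy)$, each class $xy$ is the restriction of some $z_x\in\HS^4(M)$. Put $z=z_t$. Then $xz-tz_x$ vanishes on $U$, so it is zero.

Thus the image of $z$ in $H^4(M)$ has zero product with all of $H^2(M)$, and so it vanishes. This means that $z=ty_0$ for some $y_0\in\HS^2(M)$. Now $t(y-y_0|_U)=0$, so $y$ and $y_0$ agree on $F$. By Lemma \ref{lem:inj}, $y=y_0|_U$, and hence $\delta y=0$.
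\end{proof}

\subsection*{Spin structures}
Given an admissible germ $g$ along $\Sigma$, we take $U$ in its domain and put $U'=g(U)$. Then $g$ induces an orientation-preserving map $\bar g\colon Y\to Y'$.

\begin{lemma}\label{lem:spin}
If $W$ and $W'$ are spin, then $g$ can be chosen so that $\bar g$ preserves the induced spin structures.
\end{lemma}

\begin{proof}
Let $\mathfrak s$ and $\mathfrak s'$ be the unique spin structures on the two spaces of free orbits. By Lemma \ref{lem:W}(1), the difference $\bar g^*\mathfrak s'-\mathfrak s$ is a class $d(g)\in H^1(\Sigma;\Z_2)$. Its value on a loop in $A_j$ can be computed on a nearby loop in $M^\circ$. So $d(g)|_{A_j}$ depends only on the germ of $g$ along $A_j$.

We make $d(g)|_{A_j}$ vanish by induction on $j$. At each step we alter the germ along $A_j$ without changing it along $A_{j-1}$, and then extend it again by Proposition \ref{prop:extend}.

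Consider a circle action that commutes with $S^1$ on a connected invariant open set. Call it \textbf{odd} if the induced action on the space of free orbits does not lift to $\mathfrak s$. This is the case if the induced action has a fixed set of codimension two with normal weight $\pm1$. The twist along $L$ by an odd circle changes $\mathfrak s$ by the mod two class dual to $L$. Indeed, its lift to the spin structure that is the identity at one end of $L\times[0,1]$ is $-1$ at the other end.

Start with $j=0$. Only the surfaces $C\subset A_0$ of positive genus contribute to $H^1(A_0;\Z_2)$. Such a surface is not the maximum of a divisor, so its negative weight is $-1$. Rotation of its positive normal line bundle fixes the negative one, which consists of free orbits away from $C$. So this rotation is odd. Composing $g$ with the gauge transformation of the positive line bundle given by a map $C\to U(1)$ therefore changes $d(g)|_C$ by the class of that map. Every class in $H^1(C;\Z_2)$ arises in this way.

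Now let $j>0$ and suppose that $d(g)|_{A_{j-1}}=0$. By \eqref{eq:H1} and the Mayer--Vietoris sequence, $d(g)|_{A_j}$ is the coboundary of a class in $H^0(K_j;\Z_2)$. In case (II) of Notation \ref{not:filt}, $K_j$ is connected and this coboundary is zero. In the other cases it is a sum of classes dual to disjoint hypersurfaces in $P_j$, each of which surrounds a simply-connected component of $K_j$. Twists along these hypersurfaces preserve their dual classes. So it suffices to find an odd circle for each of them.

In case (III), the hypersurface lies over a boundary sphere of $Q_N$. Let $L$ be a small disc bundle of $E$ over the hypersurface; it is associated with the principal $T_N$-bundle over that sphere. Lift the rotation of the sphere to this principal bundle so that it is trivial over one pole. The resulting circle fixes the part of $L\times[0,1]$ over that pole. This part has codimension two and contains free orbits, so the circle is odd.

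In case (I) we need an odd circle in $T_S$. Call an isotropy sphere $S$ \textbf{even} if there is none, and let $x$ be a pole of an even sphere. Near $x$, the torus $T_S$ acts diagonally on $\C^3$. If the generic orbit in a coordinate plane were free, rotation about that plane would be odd. So all three coordinate planes are isotropy divisors, and all three axes are isotropy spheres.

The tori of these three spheres have the same linearization at $x$. Hence they are conjugate near $x$ by equivariant germs tangent to the identity, and all three spheres are even. Following even spheres from pole to pole, we see that a divisor that contains an even sphere is polygonal, and that all its spheres are even. Moreover, each even sphere lies in two divisors. So these divisors form a closed set, contradicting Lemma \ref{lem:closed}. Thus no sphere is even.
\end{proof}

\subsection*{The extension}

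\begin{proof}[Proof of Theorem \ref{thm:key}]
We first adjust $h$ on each four-dimensional component $X$ on which it is not a diffeomorphism. Every isometry between the intersection forms of closed simply-connected smooth four-manifolds is induced by a smooth $h$-cobordism \cite{Wa1,Kr2}. Let $I_X$ be one from $X$ to $X'$ that induces $h_*$. It is topologically a product \cite{Fr}, and we replace $h|_X$ by the homeomorphism that a product structure defines. This does not change $h^*$, so all hypotheses still hold.

Let $g$ be an admissible germ along $\Sigma$, given by Proposition \ref{prop:extend} and chosen as in Lemma \ref{lem:spin} if $W$ and $W'$ are spin. The maps $g|_F$ and $h$ agree on even cohomology. So for each $x'\in\HS^2(M';\Q)$ there is $x\in\HS^2(M;\Q)$ that agrees with $g^*x'$ on $F$, and conversely. By Lemma \ref{lem:inj}, the two classes agree on $U$. By Lemma \ref{lem:W}(3), $\bar g$ therefore takes the kernel of $H_2(Y)\to H_2(W)$ onto the kernel of $H_2(Y')\to H_2(W')$.

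If $h$ is a diffeomorphism, Lemma \ref{lem:W}(2) and Proposition \ref{prop:five} extend $\bar g$ to a diffeomorphism $\bar f\colon W\to W'$. Otherwise, note that each $X$ as above is a component of $Y$, and attach $I_X$ to $W$ along it. The resulting smooth manifold is homeomorphic to $W$, by a map that is $h$ on each such $X$ and the identity on the rest of $Y$. Applying Proposition \ref{prop:five} to this manifold, we extend $\bar g$ to a homeomorphism $\bar f\colon W\to W'$.

It remains to lift $\bar f$. Let $e$ and $e'$ be the Euler classes of the circle bundles over $W$ and $W'$. The classes $\bar f^*e'$ and $e$ agree on $Y$, and so they are equal by Lemma \ref{lem:W}(2). Hence $\bar f$ lifts to an equivariant map $M\smallsetminus\operatorname{int}U\to M'\smallsetminus\operatorname{int}U'$.

On $\partial U$ the lift differs from $g$ by a map $Y\to S^1$. By Lemma \ref{lem:W}(1), this map is the restriction of an invariant map $\varphi\colon U\to S^1$. Replace $g$ by $p\mapsto\varphi(p)\cdot g(p)$, which does not change it on $F$. The two maps now combine to an equivariant homeomorphism $f\colon M\to M'$. If $h$ is a diffeomorphism, all choices can be made smooth, and we smooth $f$ along $\partial U$ using invariant collars. The statement about $f|_F$ holds because $g$ is admissible.
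\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blowup}]
The weights show that $h$ takes the minimum of $M$ to that of $M'$. Let $a$ be the smallest positive weight there, and suppose that $a>1$. Blow up both minima. The positive weights at the new minimum are $a$ and the numbers $w-a$, for the old weights $w>a$. So the sum of the weights decreases, and after finitely many steps some weight equals one. By Lemma \ref{lem:pi}(2), both manifolds are then as in Setting \ref{set}.

The other hypotheses of Theorem \ref{thm:key} survive each step. An isomorphism of the normal bundles of the minima identifies neighborhoods of the exceptional divisors, and so lifts $h$ to an isomorphism of the new fixed point data. The lift preserves isotropy, because each component of the $\Z_k$-fixed set of the blow-up is a proper transform or lies in the exceptional divisor. Finally, $\HS^2$ of the blow-up is spanned by pulled back classes and the class of the exceptional divisor.
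\end{proof}

\section{Non-homeomorphic manifolds with the same equivariant cohomology}\label{sec:examples}

Both examples are obtained by cutting and regluing, a device used in \cite[Example 2.1]{KW1}. Here the gluing map acts trivially on cohomology.

\begin{lemma}\label{lem:reglue}
Let $M=M_-\cup_RM_+$, where $R$ is an invariant hypersurface without fixed points. Let $M'$ be obtained by regluing along an equivariant diffeomorphism of $R$ that acts trivially on $\HS^*(R)$. Assume that $M$ and $M'$ are Hamiltonian, that their almost complex structures agree near $F$, and that $H^*(F)$ is torsion-free. Then the identity of $F$ is compatible with an isomorphism $\eta$, and $\eta$ preserves the equivariant Chern classes.
\end{lemma}

\begin{proof}
By (K1) and the Mayer--Vietoris sequence, both algebras are identified with the same subalgebra of $\HS^*(F)$. It consists of the restrictions of the pairs in $\HS^*(M_-)\oplus\HS^*(M_+)$ that agree on $R$. The two Chern classes have the same restriction to $F$.
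\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(a)]
Let $\C^*$ act with weights $(6,6,3,4)$ on the hypersurface
\[
\mathcal X=\{xy=u^4+v^3\}\subset\C^4,
\]
which is smooth away from the origin. Let $\iota$ be the involution that exchanges $x$ and $y$. Let $M^0$ be a functorial resolution \cite{Ko} of the closure of $\mathcal X$ in the weighted projective space $\mathbb P(6,6,3,4,1)$. It is projective, the resolution is an isomorphism over $\mathcal X\smallsetminus\{0\}$, and the actions of $\C^*$ and $\iota$ lift to it.

The threefold $M^0$ is rational, hence simply-connected, and so the circle action is Hamiltonian for an invariant K\"ahler form. The divisor at infinity gives a four-dimensional fixed component. By Lemma \ref{lem:pi}(2), $M^0$ and its blow-ups at isolated fixed points are as in Setting \ref{set}.

The link $R=\mathcal X\cap S^7$ divides $M^0$ into an inner and an outer part. It is the Brieskorn manifold with exponents $(2,2,3,4)$, which is a homology five-sphere \cite{Br}. As it has no fixed points, the Serre spectral sequence gives $\HS^*(R)=\Z[t]/(nt^3)$ for some $n\neq0$. So $\iota$ acts trivially on $\HS^*(R)$.

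The points of $\mathcal X\smallsetminus\{0\}$ that are fixed by $\Z_6$ form the $x$-axis and the $y$-axis. Their closures in $M^0$ are disjoint isotropy spheres $S_1$ and $S_2=\iota(S_1)$. Let $p_i$ be the inner pole and $q_i$ the outer pole of $S_i$. Define
\[
M=\text{the blow-up of $M^0$ at $p_1$ and $q_1$},\qquad
M'=\text{the blow-up of $M^0$ at $p_1$ and $q_2$}.
\]
Then $M'$ is obtained from $M$ by regluing along $R$ by $\iota$, and Lemma \ref{lem:reglue} provides $\eta$.

Define the \emph{type} of a fixed point to be the set of orders of the finite stabilizers that occur arbitrarily close to it. This is an invariant of equivariant homeomorphisms. The weights at $p_i$ are $(6,a,b)$, with $a\equiv3$ and $b\equiv4\pmod 6$. So $|b|$ is the largest element of its type that is even and prime to three.

After the blow-up, the pole of the proper transform has weights $(6,a-6,b-6)$. Since $|b-6|\neq|b|$, its type $\tilde\alpha$ differs from the type $\alpha$ of $p_i$. In the same way, blowing up changes the type $\beta$ of $q_i$ to a different type $\tilde\beta$.

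For each isotropy sphere with generic stabilizer $\Z_6$, record the unordered pair of the types of its poles. The spheres that do not meet $R$ contribute the same pairs to $M$ and $M'$. The other two contribute $\{\tilde\alpha,\tilde\beta\}$ and $\{\alpha,\beta\}$ to $M$, but $\{\tilde\alpha,\beta\}$ and $\{\alpha,\tilde\beta\}$ to $M'$. The pair $\{\alpha,\beta\}$ is neither of the last two. So the two multisets of pairs differ, and $M$ and $M'$ are not equivariantly homeomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(b)]
Let $C$ be a closed surface of genus two with an area form. Let $\psi$ be an area-preserving Dehn twist about an essential separating curve. It acts trivially on $H^*(C)$, but not by an inner automorphism of $\pi_1(C)$. In $X=C\times C$, let $\Delta$ be the diagonal and $\Gamma$ the graph of $\psi$. Both are symplectic surfaces.

Let the circle rotate the last factor of $X\times S^2$, with poles $s$ and $n$. Let $M$ be a small equivariant blow-up along $\Delta\times\{s\}$ and $\Delta\times\{n\}$, and let $M'$ be one along $\Delta\times\{s\}$ and $\Gamma\times\{n\}$. Both actions are semi-free. The manifold $M'$ is obtained from $M$ by regluing along $R=X\times S^1$ by the map $\mathrm{id}_C\times\psi$ of $X$, which acts trivially on $\HS^*(R)=H^*(X)$. So Lemma \ref{lem:reglue} applies.

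Each manifold has exactly two fixed components of dimension two, and has fundamental group $\pi_1(C)\times\pi_1(C)$. In $M$, the fundamental groups of both surfaces map onto the diagonal subgroup. In $M'$, they map onto the diagonal and onto the graph of $\psi_*$. These two subgroups are not conjugate, because $\psi_*$ is not inner. Hence there is no equivariant homeomorphism $M\to M'$.
\end{proof}

\end{document}
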